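\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\pom}{\partial\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Poisson kernels in $L^p$ and uniform rectifiability]
{Poisson kernels in $L^p$ imply uniform rectifiability:
a proof by Harnack's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega\subset\ree$, $n\ge 2$, be a 1-sided NTA domain with Ahlfors-David
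regular boundary. Hofmann, Martell and Uriarte-Tuero proved that scale invariant
$L^p$ bounds for the Poisson kernel force $\pom$ to be uniformly rectifiable. We
give a short proof of their theorem. Exterior Corkscrew points are found
directly, by classical potential theory and two applications of the pigeonhole
principle, and the geometric criterion of David-Jerison and Semmes then applies.
The construction uses no dyadic cubes, sawtooth domains, square functions,
singular integrals or compactness arguments.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of F. and M. Riesz, harmonic measure on a rectifiable Jordan curve
is absolutely continuous with respect to arclength. Hofmann and Martell
\cite{HM1} found a quantitative analogue in $\ree$, for 1-sided NTA domains with
uniformly rectifiable boundary. The converse is due to Hofmann, Martell and
Uriarte-Tuero \cite{HMU}: if such a domain has a boundary that is only known to
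be Ahlfors-David regular, and if its Poisson kernel obeys scale invariant $L^p$
bounds, then the boundary is uniformly rectifiable. Their argument passes to
approximating domains, and combines a local $Tb$ theorem with a good-$\lambda$
inequality for square functions.

Other proofs have appeared since. The connectivity hypothesis was removed in
\cite{HM4,HLMN}, by means of a new geometric characterization of uniform
rectifiability, and in \cite{MT}, by means of the Riesz transform theorem of
\cite{NTV}. In the original setting, it follows from \cite{HMU} and \cite{AHMNT}
that the domain has exterior Corkscrew points. Hofmann, Martell and Toro
\cite{HMT} proved this directly, also for certain operators with variable
coefficients. Uniform rectifiability is then a consequence of a geometric
theorem of David-Jerison and Semmes (Theorem \ref{t:DJ} below). This is the
simplest earlier proof that we know. It uses a dyadic grid, sawtooth domains,
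the boundary estimates that compare harmonic measure with the Green function,
and a square function estimate for the gradient of the Green function, which is
obtained by integration by parts.

The present proof also goes through exterior Corkscrew points, but needs none of
those tools. Let $u$ be the Green function and $\delta$ the distance to the
boundary. A counting argument gives a ball, not too small, in which
$u\lesssim\delta$ up to a tiny error, and in which $u$ is non-degenerate. Hence
some directional derivative $\partial_e u$ is bounded away from a thin boundary
layer, and is of unit size at one point. We choose a point where $\partial_e u$
is almost maximal. Harnack's inequality then shows that $\partial_e u\gtrsim1$
on a large part of $\Omega$ around this point. Since $u$ is non-negative, the
domain cannot continue far in the direction $-e$, and we find an exterior ball
there.

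Several of these ideas have precedents. The study of points where the gradient
is almost maximal goes back to the blow-up arguments of Alt and Caffarelli
\cite{AC}. Lewis and Vogel \cite{LV}, and after them \cite{HLMN}, obtain flatness
of the boundary from regions in which $\nabla u$ is almost constant; the last
part of our Step 3 is a crude version of that reasoning. Step 1 is a form, for
balls, of the stopping time on the density of harmonic measure used in
\cite{HLMN,HMT}, and Lemma \ref{l:holes} is the standard argument that porous
sets are small. The principle that a non-flat boundary forces this density to
jump appears in work of Azzam \cite{Az} on the dimension of harmonic measure; see
also Pathak \cite{P}. What we add is the observation that an almost maximum of
$\partial_e u$, found by pigeonholing, can replace the square function estimate,
and that most of the usual machinery then becomes unnecessary.

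\subsection{Notation and Definitions}

\begin{list}{$\bullet$}{\leftmargin=0.4cm \itemsep=0.15cm}

\item Throughout, $\Omega\subset\ree$, $n\ge2$, is a connected open set, possibly
unbounded. We write $\delta(X):=\dist(X,\pom)$ and $\sigma:=H^n|_{\pom}$.

\item Balls $B(X,r)$ are open, and $\theta B$ is the ball with the center of $B$
and $\theta$ times its radius. For $x\in\pom$ and $0<r<\diam(\pom)$, the set
$\Delta(x,r):=B(x,r)\cap\pom$ is called a surface ball.

\item Harmonic measure with pole at $X\in\Omega$ is denoted by $\omega^X$. It has
mass at most $1$. When $\omega^X\ll\sigma$, its density $k^X$ is the Poisson
kernel.

\item The ``allowable parameters'' are $n$ and the constants, including $p$, in
the hypotheses of Theorem \ref{t:main}. The positive constants $c$ and $C$, and
those implicit in $\lesssim$ and $\approx$, depend only on these unless we say
otherwise.

\end{list}

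\begin{definition}[\bf Corkscrew condition]
An open set $\Omega$ satisfies the Corkscrew condition if there is $c_0\in(0,1)$
such that each surface ball $\Delta=\Delta(x,r)$ has a ``Corkscrew point''
$X_\Delta$, that is, a point with $B(X_\Delta,c_0r)\subset B(x,r)\cap\Omega$. The
exterior Corkscrew condition asks instead for a ball of radius $cr$ inside
$B(x,r)\setminus\overline\Omega$, with $c>0$ independent of $x$ and $r$.
\end{definition}

\begin{definition}[\bf Harnack Chain condition]\label{d:hc}
This condition holds if there is a constant $C_H$ with the following property.
Whenever $X,X'\in\Omega$ satisfy $\delta(X),\delta(X')\ge\rho$ and
$|X-X'|<\Lambda\rho$, there are balls $B_1,\dots,B_m\subset\Omega$, with
$m\le C(\Lambda)$, such that $X\in B_1$, $X'\in B_m$, consecutive balls meet, and
\[
C_H^{-1}\diam(B_i)\le\dist(B_i,\pom)\le C_H\diam(B_i).
\]
A domain satisfying the (interior) Corkscrew and Harnack Chain conditions is
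called {\bf 1-sided NTA}.
\end{definition}

\begin{definition}[\bf ADR and UR]\label{d:ur}
A closed set $E\subset\ree$ is Ahlfors-David regular (ADR) if
$H^n(E\cap B(x,r))\approx r^n$ for all $x\in E$ and $0<r<\diam(E)$. As in
\cite{HMU}, an ADR set is called uniformly rectifiable (UR) if, for the same $x$
and $r$,
\[
\iint_{B(x,r)}|\nabla^2\mathcal S1(X)|^2\,\dist(X,E)\,dX\le Cr^n,
\]
where $\mathcal S$ is the harmonic single layer potential on $E$. David and
Semmes showed that this is equivalent to the other usual definitions; see
\cite{DS1} and \cite[Part III, Chapter 3]{DS2}.
\end{definition}

\subsection{Statement of the Main Result}

We prove the main theorem of \cite{HMU}, together with the additional conclusion
known from \cite{AHMNT,HMT}.

\begin{theorem}\label{t:main}
Let $\Omega\subset\ree$, $n\ge2$, be a 1-sided NTA domain with ADR boundary.
Assume that harmonic measure is absolutely continuous with respect to $\sigma$,
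and that for some $p\in(1,\infty)$ and every surface ball $\Delta$,
\begin{equation}\label{e:Lp}
\int_\Delta\big(k^{X_\Delta}\big)^p\,d\sigma\le C\,\sigma(\Delta)^{1-p}.
\end{equation}
Then $\Omega$ satisfies the exterior Corkscrew condition, and $\pom$ is UR. The
constants depend only on the allowable parameters.
\end{theorem}

The first conclusion is proved below from textbook facts about harmonic and
subharmonic functions. To deduce the second, we quote the following result.

\begin{theorem}[David-Jerison \cite{DJ}, Semmes \cite{Se}; see also \cite{DS2}]
\label{t:DJ}
Let $\Omega\subset\ree$ be an open set with ADR boundary that satisfies the
interior and exterior Corkscrew conditions. Then $\pom$ is UR, with constants
depending only on $n$ and on the ADR and Corkscrew constants.
\end{theorem}

\begin{remark}
Theorem \ref{t:DJ} is a statement about sets, and involves no harmonic measure.
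The route through \cite{HMT} ends with the same step, and the proof in \cite{HMU}
also relies on \cite{DJ} and on the David-Semmes characterizations of UR sets. We
do not quote any result from \cite{HM1,HMU} or from the later proofs.
\end{remark}

\section{Proof of Theorem \ref{t:main}}

\subsection{Preliminaries}

We shall use the following classical facts; see \cite{AG}. If $h\ge0$ is harmonic
in $B(X,d)$, then
\begin{equation}\label{e:grad}
|\nabla h(X)|\le(n+1)\,h(X)/d.
\end{equation}
If $u\ge0$ is continuous and subharmonic near $\overline{B(x,t)}$, and the
measure $\mu$ is its distributional Laplacian, then Jensen's formula and
comparison with the Poisson integral give
\begin{align}
\fint_{\partial B(x,t)}u
&=u(x)+\frac1{H^n(S^n)}\int_0^t\frac{\mu(B(x,s))}{s^n}\,ds,\label{e:jensen}\\
u(X)&\le C\fint_{\partial B(x,t)}u,\qquad |X-x|\le t/2.\label{e:poisson}
\end{align}
Finally, suppose that every point of $\pom$ is regular for the Dirichlet problem,
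and let $u$ be the Green function with pole at $X_0\in\Omega$, extended by zero
outside $\Omega$. Then $u$ is non-negative, continuous and subharmonic in
$\ree\setminus\{X_0\}$, and its distributional Laplacian there is $\omega^{X_0}$.

Regularity does hold when $\pom$ is ADR. Indeed, given a surface ball
$\Delta(x,t)$, set
\begin{equation}\label{e:w}
w(X):=\int_{\Delta(x,t)}|X-y|^{1-n}\,d\sigma(y).
\end{equation}
Splitting the integral into annuli about $X$, we see from the ADR condition that
$w$ is continuous on $\ree$ and that
\begin{equation}\label{e:wbounds}
w\lesssim t\ \text{ in }\ree,\qquad w\gtrsim t\ \text{ in }B(x,t).
\end{equation}
The first bound shows that $\Delta(x,t)$ has Newtonian capacity at least
$ct^{n-1}$, so Wiener's criterion applies.

We next record Harnack's inequality in a local form. For $Z\in\Omega$ and
$M\ge1$, define the compact set
\[
V(Z,M):=\big\{Y\in\Omega:\ |Y-Z|\le M\delta(Z),\ \ \delta(Y)\ge\delta(Z)/M\big\}.
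\]

\begin{lemma}\label{l:harnack}
Let $\Omega$ satisfy the Harnack Chain condition. For each $M\ge1$ there is
$M^*\ge M$, depending only on $M$, $n$ and the Harnack Chain constants, with the
following property. If $Z\in\Omega$, and $h$ is harmonic near $V(Z,M^*)$ and
non-negative on $V(Z,M^*)$, then $h\le M^*h(Z)$ on $V(Z,M)$.
\end{lemma}

\begin{proof}
Join $Z$ to $Y\in V(Z,M)$ by a chain $B_1,\dots,B_m$ as in Definition \ref{d:hc},
with $\rho=\delta(Z)/M$ and $\Lambda=2M^2$. The balls $B_i^*:=(1+C_H^{-1})B_i$
lie in $\Omega$, and $\delta\approx\diam(B_i)$ on $B_i^*$. Consecutive balls meet,
so they have comparable sizes. Hence $\diam(B_i)\approx\delta(Z)$ for all $i$,
with constants depending on $M$, and every $B_i^*$ lies in $V(Z,M^*)$ if $M^*$ is
large. Now apply Harnack's inequality in each $B_i^*$, and enlarge $M^*$ if
necessary.
\end{proof}

The last preliminary is a well-known estimate of Bourgain \cite{B}. We include
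its proof.

\begin{lemma}\label{l:bourgain}
Let $\Omega$ be a 1-sided NTA domain with ADR boundary, let $\Delta=\Delta(x,r)$,
and let $0<\theta\le1$. Then
$\omega^{X_\Delta}(\Delta(x,\theta r))\ge c(\theta)>0$.
\end{lemma}

\begin{proof}
We may assume that $x=0$ and $\theta r=1$. Let $t\le1/2$, and let $w$ be as in
\eqref{e:w}. This function is harmonic in $\Omega$, is continuous, and vanishes at
infinity, so $w(X)=\int w\,d\omega^X$ for $X\in\Omega$. Also, $w\lesssim t^n$
outside $B(0,1)$. Thus, at the Corkscrew point $X:=X_{\Delta(0,t)}$, the bounds
\eqref{e:wbounds} yield
\[
t\lesssim w(X)\lesssim t\,\omega^X(\Delta(0,1))+t^n.
\]
Since $n\ge2$, we can fix $t\approx1$ so small that
$\omega^X(\Delta(0,1))\gtrsim1$. We have $X\in V(X_\Delta,M)$ for some
$M=M(\theta)$, so Lemma \ref{l:harnack} moves the pole to $X_\Delta$.
\end{proof}

\subsection{Step 1: Points where the density is bounded above and below}

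Assume the hypotheses of Theorem \ref{t:main}, and fix a surface ball
$\Delta_0=\Delta(x_0,r_0)$. We must find a ball of radius $cr_0$ in
$B(x_0,r_0)\setminus\overline\Omega$. The hypotheses are invariant under
translation and dilation, so we may take $x_0=0$ and $r_0=10/c_0$. Put
$X_0:=X_{\Delta_0}$, $\omega:=\omega^{X_0}$ and $k:=k^{X_0}$. By \eqref{e:Lp} and
Lemma \ref{l:bourgain},
\begin{equation}\label{e:norm}
\delta(X_0)\ge10,\qquad \|k\|_{L^p(\Delta_0)}\lesssim1,\qquad
\omega(\Delta(0,1))\gtrsim1.
\end{equation}
For $\lambda>1$, consider the set
\[
F:=\big\{x\in\Delta(0,1):\ \lambda^{-1}t^n\le\omega(\Delta(x,t))\le\lambda t^n
\ \text{ for all }0<t\le1\big\}.
\]
It is a Borel set, since it suffices to test rational $t$.

\begin{lemma}\label{l:F}
There is a $\lambda$, depending only on the allowable parameters, for which
$\omega(F)\gtrsim1$.
\end{lemma}

\begin{proof}
Let $L$ be the set of $x\in\Delta(0,1)$ for which the lower bound fails for some
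$t\le1$. By Vitali's covering lemma, $L$ is covered by balls $B(x_i,t_i)$ for
which that bound fails, and such that the balls $B(x_i,t_i/5)$ are disjoint.
Hence
\[
\omega(L)\le\lambda^{-1}\sum_it_i^n
\lesssim\lambda^{-1}\sigma(\Delta(0,2))\lesssim\lambda^{-1}.
\]
Let $H$ be the set where the upper bound fails for some $t\le1$. Now there are
disjoint balls $B(x_i,t_i)$, for which the upper bound fails, such that the balls
$B(x_i,5t_i)$ cover $H$. Hence
\[
\sigma(H)\lesssim\sum_it_i^n
\le\lambda^{-1}\sum_i\omega(\Delta(x_i,t_i))\le\lambda^{-1}.
\]
By H\"older's inequality and \eqref{e:norm},
$\omega(H)\lesssim\lambda^{-(1-1/p)}$. For large $\lambda$, the set $L\cup H$
therefore carries at most half of $\omega(\Delta(0,1))$.
\end{proof}

We fix this $\lambda$. The hypothesis \eqref{e:Lp} will not be used again.

Let $u$ be the Green function with pole at $X_0$, extended by zero. If $x\in F$
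and $0<t\le1$, then $u(x)=0$, and \eqref{e:jensen} gives
$\fint_{\partial B(x,t)}u\approx t$. Combining this with \eqref{e:poisson}, we
obtain a constant $A\ge1$, depending only on $\lambda$ and $n$, such that
\begin{align}
u(X)&\le A\dist(X,F)&&\text{if }\dist(X,F)<1/2,\label{e:upper}\\
\max_{\partial B(x,t)}u&\ge t/A&&\text{if }x\in F,\ 0<t\le1.\label{e:lower}
\end{align}

\subsection{Step 2: A ball in which $F$ has no large holes}

We wish to replace $\dist(X,F)$ by $\delta(X)$ in \eqref{e:upper}. Up to a small
error, this can be done in some ball of definite size.

\begin{lemma}\label{l:holes}
For each $\eta\in(0,1)$ there are $x\in F$ and $r\in[c(\eta),1/6]$ such that
\begin{equation}\label{e:holes}
\dist(X,F)\le\delta(X)+\eta r,\qquad X\in B(x,r).
\end{equation}
Here $c(\eta)>0$ depends only on $\eta$ and the allowable parameters.
\end{lemma}

\begin{proof}
Call $r\in(0,1/6]$ \emph{bad} if for every $x\in F$ there is $y\in\Delta(x,2r)$
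with $\dist(y,F)>\eta r$. If $r$ is not bad, then \eqref{e:holes} holds for some
$x\in F$, because a point of $\pom$ nearest to $X\in B(x,r)$ lies in
$\Delta(x,2r)$.

Suppose that $r$ is bad. Choose a maximal set of points $x_1,\dots,x_m\in F$ with
mutual distances at least $6r$. The balls $B(x_i,6r)$ cover $F$, so
\[
1\lesssim\omega(F)\le m\,\lambda\,(6r)^n.
\]
Pick $y_i\in\Delta(x_i,2r)$ with $\dist(y_i,F)>\eta r$. The surface balls
$\Delta(y_i,\eta r/2)\subset B(x_i,3r)$ are disjoint, and they lie in
\[
S(r):=\{y\in\pom:\ \eta r/2<\dist(y,F)<3r\}.
\]
Therefore $\sigma(S(r))\gtrsim m(\eta r)^n\gtrsim\eta^n$.

For the radii $r_j:=(\eta/6)^j$, $j\ge1$, the sets $S(r_j)$ are disjoint subsets
of $\Delta(0,2)$. So at most $C\eta^{-n}$ of these radii are bad, and some $r_j$
with $j\le C\eta^{-n}+1$ is not.
\end{proof}

\subsection{Step 3: Linear growth produces an exterior ball}

The next proposition is independent of Steps 1 and 2, and does not require the
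ADR condition.

\begin{proposition}\label{p:ext}
Let $\Omega$ be a 1-sided NTA domain, and let $A\ge1$. There is $\eps\in(0,1)$,
depending only on $A$, $n$ and the 1-sided NTA constants, for which the following
holds. Let $x\in\pom$ and $0<r<\diam(\pom)$. Let $u\ge0$ be continuous in
$B(x,2r)$, harmonic in $B(x,2r)\cap\Omega$, and zero in
$B(x,2r)\setminus\Omega$. Assume that
\begin{equation}\label{e:hyp}
u\le A\,(\delta+\eps^2r)\ \text{ in }B(x,r),\qquad
\max_{\partial B(x,\eps r)}u\ge\eps r/A.
\end{equation}
Then $B(x,r)\setminus\overline\Omega$ contains a ball of radius $\eps^2r$.
\end{proposition}

\begin{proof}
We fix the constants in the following order:
\[
a:=\frac1{4A},\qquad T:=24A^2,\qquad M:=\frac{30(n+1)A^2}{c_0},\qquad K:=M^*+1,
\]
where $M^*$ comes from Lemma \ref{l:harnack}; then an integer
$N\ge2(n+1)AM^*/a$; and finally $\eps:=K^{-N-2}$.

Replacing $u(X)$ by $u(x+\eps rX)/(\eps r)$, we may assume that $x=0$ and
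$r=1/\eps$. Then $u\le A(\delta+\eps)$ in $B(0,1/\eps)$, and $u(e)\ge1/A$ for some
unit vector $e$. We look for an exterior ball of radius at least $\eps$ in
$B(0,1/\eps)$.

Consider the increasing compact sets
\[
U_j:=\{X\in\Omega:\ |X|\le K^j,\ \ \delta(X)\ge K^{-j}\},\qquad 1\le j\le N+1.
\]
If $X\in U_{N+1}$, then $\eps\le\delta(X)\le|X|<1/\eps$, so $u$ is harmonic in
$B(X,\delta(X))$. By \eqref{e:grad} and the upper bound for $u$,
\begin{equation}\label{e:two}
\frac{\delta\,|\nabla u|}{n+1}\le u\le2A\,\delta\qquad\text{on }U_{N+1}.
\end{equation}

\smallskip
\noindent\emph{A point where $\partial_eu$ is large.}
Since $u(0)=0$ and $u(e)\ge1/A$, there is a largest $t_0\in(0,1)$ with
$u(t_0e)=1/(2A)$. For $t_0\le t\le1$ we have $u(te)\ge1/(2A)$. Hence
$te\in\Omega$ and $\delta(te)\ge1/(2A^2)-\eps\ge1/K$, so that $te\in U_1$. By the
mean value theorem, $\partial_eu\ge1/(2A)=2a$ at some point of this segment.

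\smallskip
\noindent\emph{A region where $\partial_eu$ is large.}
Let $m_j:=\max_{U_j}\partial_eu$. By the preceding paragraph and \eqref{e:two},
\[
2a\le m_1\le m_2\le\dots\le m_{N+1}\le2(n+1)A.
\]
Hence there is $j\le N$ with $m_{j+1}-m_j\le2(n+1)A/N\le a/M^*$. Choose
$Z\in U_j$ with $\partial_eu(Z)=m_j$, and put $s:=\delta(Z)$. Since
$K^{-j}\le s\le|Z|\le K^j$ and $K=M^*+1$, we have $V(Z,M^*)\subset U_{j+1}$. The
harmonic function $h:=m_{j+1}-\partial_eu$ is therefore non-negative on
$V(Z,M^*)$, and $h(Z)\le a/M^*$. Lemma \ref{l:harnack} gives $h\le a$ on
$V:=V(Z,M)$. Thus
\begin{equation}\label{e:mono}
\partial_eu\ge a\qquad\text{on }V.
\end{equation}

\smallskip
\noindent\emph{The exterior ball.}
Let $B:=B(Z-Tse,\,s)$. Its radius is at least $\eps$, and it lies in
$B(0,1/\eps)$ because $(T+2)K^j\le K^{j+1}$. We claim that $B$ does not meet
$\overline\Omega$.

Suppose that it does. Then there is $Y\in2B\cap\Omega$ with $\delta(Y)\ge c_0s$.
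Indeed, if $B\subset\Omega$ we take the center of $B$. Otherwise $B$ contains some
$y\in\pom$, and we take a Corkscrew point for $\Delta(y,s)$.

Set $Y_t:=Y+te$ for $0\le t\le Ts$. All of these points satisfy
$|Y_t-Z|<(T+2)s\le Ms$, and $Y_0\in V$. Let $\tau$ be the largest number in
$[0,Ts]$ such that $Y_t\in V$ for all $t\in[0,\tau]$. Using \eqref{e:two} at
$Y_\tau$ and at $Y$, together with \eqref{e:mono}, we find that
\[
2A\,\delta(Y_\tau)\ \ge\ u(Y_\tau)\ \ge\ u(Y)+a\tau\ \ge\
\frac{a\,c_0s}{n+1}+a\tau.
\]
In other words,
\begin{equation}\label{e:key}
\delta(Y_\tau)\ \ge\ \frac{c_0s}{8(n+1)A^2}+\frac{\tau}{8A^2}\ >\
\frac sM+\frac{3\tau}{T}.
\end{equation}
In particular $\delta(Y_\tau)>s/M$. If $\tau<Ts$, the segment could be continued
inside $V$ beyond $Y_\tau$; so $\tau=Ts$. Now \eqref{e:key} gives
$\delta(Y_{Ts})>3s$. But $|Y_{Ts}-Z|<2s$ and $\delta(Z)=s$, so
$\delta(Y_{Ts})<3s$. This contradiction proves the claim.
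\end{proof}

\subsection{UR for $\Omega$}

We return to the setting of Step 1. Let $A$ be the constant in \eqref{e:upper}
and \eqref{e:lower}, and let $\eps$ be the corresponding number from Proposition
\ref{p:ext}. Apply Lemma \ref{l:holes} with $\eta=\eps^2$, to obtain $x\in F$ and
$r\in[c(\eps^2),1/6]$. Since $\delta(X_0)\ge10$, the pole lies outside $B(x,2r)$.
The Green function $u$ satisfies the first condition in \eqref{e:hyp} by
\eqref{e:upper} and \eqref{e:holes}, and the second by \eqref{e:lower}.
Consequently,
\[
B(x,r)\setminus\overline\Omega\ \subset\ B(0,r_0)\setminus\overline\Omega
\]
contains a ball of radius $\eps^2r\ge\eps^2c(\eps^2)$. This lower bound and
$r_0=10/c_0$ depend only on the allowable parameters. As $\Delta_0$ was
arbitrary, $\Omega$ satisfies the exterior Corkscrew condition. By Theorem
\ref{t:DJ}, $\pom$ is UR. \qed

\end{document}
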